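\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sev}{\mathrm{Sev}}
\newcommand{\Han}{\mathrm{Han}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Murphy's law for space branches with a fixed semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{curve singularities, value semigroups, moduli spaces, Severi varieties, Murphy's law}

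\maketitle

\section{Introduction}

Let $S\subsetneq\NN$ be a numerical semigroup with conductor $c$. A space branch with semigroup $S$ over a field $k$ is a triple $\varphi_1,\varphi_2,\varphi_3\in tk[[t]]$ such that $S$ is the set of orders of the nonzero elements of $k[[\varphi_1,\varphi_2,\varphi_3]]$. This is a system of rank conditions on the $\varphi_i$ modulo $t^{2c}$. It defines a locally closed subscheme $\Br_S$ of a jet space of $\Aff^3_\ZZ$ (see subsection \ref{setup3}). We determine which singularities and which stable birational types occur on these schemes, and on the corresponding spaces of rational curves in $\PP^3$.

The statement needs two definitions. Call a morphism $W\to Y$ \emph{elementary} if it is surjective, its fibers are geometrically irreducible, and $W$ is covered by open sets which are $Y$-isomorphic to open subschemes of affine spaces over $Y$. Two schemes are \emph{stably equivalent} if some third scheme has elementary morphisms to both. Next, let $\Sev_{d,S}$ be the reduced complex variety of pairs $(p,\psi)$, where $p\in\PP^1$ and $\psi:\PP^1\to\PP^3$ has degree $d$ and is birational onto a curve whose only singularity is a single branch at $\psi(p)$, with semigroup $S$.

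\bigskip

\noindent{\bf Main Theorem.} {\it For every nonempty affine scheme $Y$ of finite type over $\ZZ$ there is a numerical semigroup $S$ with the following properties.
\begin{enumerate}
\item The scheme $\Br_S$ is stably equivalent to $Y$.
\item For all $d>2c$, the variety $\Sev_{d,S}$ is stably equivalent to $(Y_\CC)_{\mathrm{red}}$.
\end{enumerate}}

\bigskip

Elementary morphisms are smooth and have rational generic fibers. So every singularity type of finite type over $\ZZ$, reduced or not, occurs on some $\Br_S$. This is Murphy's law in the sense of Vakil \cite{Vak}. Moreover, the irreducible components of $\Sev_{d,S}$ correspond bijectively to those of $Y_\CC$, and corresponding components are stably birational.

\medskip

The Main Theorem answers two questions.
\begin{enumerate}
\item Complex plane branches with a given semigroup form a smooth irreducible family. How singular can the family of space branches with a given semigroup be?
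\item Are the components of the Severi varieties of rational space curves with one cusp of given semigroup unirational, once the degree is large?
\end{enumerate}

\medskip

The first question belongs to the moduli problem for branches studied by Zariski \cite{Zar}. Teissier \cite{Tei} obtained all branches with semigroup $S$ as deformations of the monomial curve of $S$, and showed that the relevant deformation space is smooth when that curve is a complete intersection. This covers all plane branches, so three is the smallest dimension in which the Main Theorem can hold. Without a bound on the embedding dimension, the subalgebras of $k[[t]]$ with semigroup $S$ form an affine scheme. Ishii \cite{Ish} and Hamilton \cite{Ham} constructed it and found classes of semigroups for which it is an affine space. Semigroups of space branches were studied by Castellanos \cite{Cas}, and in multiplicity four by Montgomery \cite{Mon}.

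The varieties in the second question were investigated by Cotterill, Lima and Martins \cite{CLM}. They proved that the strata of fixed ramification are unirational for hyperelliptic semigroups of small genus. They also showed that the Severi varieties in which only the arithmetic genus is fixed are often reducible, and more such examples in $\PP^3$ are given in \cite{CKV}. We do not treat these coarser varieties. We know of no earlier example of a non-reduced $\Br_S$, or of a non-unirational component of $\Sev_{d,S}$ for large $d$.

\bigskip

In section 2 we prove a universality statement, Theorem \ref{modules}, for modules with two generators on certain complete intersection branches. In section 3 we deduce the Main Theorem. The point of section 2 is that the value set of one ideal $(a,b)$ records the Euclidean algorithm for $2^m$ pairs of polynomials at once, which is enough to impose any pattern of incidences between points and lines. Mn\"ev's theorem \cite{Mn}, in the form proved by Lafforgue \cite{Laf}, then applies. In section 3 we combine a branch and a module into a single branch, a small perturbation of a double cover. Its semigroup is a numerical duplication in the sense of D'Anna and Strazzanti \cite{DS}, and the module plays the role of the conormal quotient in Ferrand's doubling \cite{Fer}. To bring the embedding dimension down to three we add linear terms to binomial equations, as Teissier does in \cite{Tei}.

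\medskip

Throughout, $k$ is an arbitrary commutative ring unless it is called a field, and schemes are described by their $k$-points. The symbol $\Aff^*$ denotes a finite-dimensional affine space whose dimension may change from one occurrence to the next.

\section{Modules on complete intersection branches}

\subsection{Some elementary facts}

Elementary morphisms are stable under composition and base change, so stable equivalence is an equivalence relation. A torsor under a vector bundle is elementary. The restriction of an elementary morphism to an open subscheme is elementary if it is still surjective.

A series is \emph{monic of order $n$} if it lies in $t^n+t^{n+1}k[[t]]$. Let $\Lambda\subset\NN$ be cofinite, and let $c(\Lambda)$ be the least integer from which on all integers lie in $\Lambda$. A submodule $V\subset k[[t]]$ has \emph{value set} $\Lambda$ if it consists of the possibly infinite linear combinations of monic series, one of each order $n\in\Lambda$. We call such a family a basis. Then $V\supset t^{c(\Lambda)}k[[t]]$, and any family of monic elements of $V$ with these orders is a basis.

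There is a unique basis in reduced echelon form, so these submodules are the $k$-points of an affine space. If a scheme parametrizes such submodules, then choosing in addition an element of $V$, or a monic element of given order, modulo a high power of $t$ multiplies the scheme by $\Aff^*$.

Similarly, a submodule of $k[u]$ has \emph{degree set} $\Theta$ if it has a basis of monic polynomials, one of each degree in $\Theta$.

\begin{Proposition}[{Mn\"ev, Lafforgue \cite[Th\'eor\`eme I.14]{Laf}}]\label{mnev}
Let $Y$ be affine of finite type over $\ZZ$. There is a matroid of rank three such that $\PGL_3$ acts freely on the scheme of its realizations by points of $\PP^2$, and the quotient is an open subscheme $U\subset Y\times\Aff^*$ which surjects onto $Y$.
\end{Proposition}

Fix $Y\neq\emptyset$ and such a matroid, and delete repeated points. Some four of the points have no three collinear. Indeed, otherwise all points but one would lie on a line, and the action would not be free. Hence the realization scheme is $Z\cong U\times\PGL_3$.

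Number the points, together with the lines joining them, by $1,\dots,m$. Then $m\ge10$. Call $I\subset[m]=\{1,\dots,m\}$ \emph{incident} if it consists of a point and a line through it. The scheme $Z$ is also the scheme of configurations of points and lines in which the pairing is zero on incident pairs and invertible on the other point--line pairs. Indeed, these conditions keep any two points distinct, so the points determine the lines.

\subsection{Set-up and a scheme $H$}

A fraction $\theta$ in $u$ with monic denominator is a polynomial plus $\sum_{n\ge0}\nu_nu^{-n-1}$. We call the $\nu_n$ its moments and put $\Han_l(\theta)=\det(\nu_{i+j})_{0\le i,j<l}$.

Let $D=2m+1$, and let $r_I=2(m-|I|)$ for $I\subset[m]$. Consider monic polynomials $f_1,\dots,f_m,g,b\in k[u]$ of degrees $2,\dots,2,2m,D$. Write $f_I=\prod_{i\in I}f_i$ and $f=f_{[m]}$. Let $H$ be the scheme of those tuples for which
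\begin{itemize}
\item[(H1)] $gf\equiv\kappa \pmod b$ for some $\kappa\in k^\times$;
\item[(H2)] $\Han_1(gf_I/b)=0$ if $I$ is incident, and $\Han_l(gf_I/b)\in k^\times$ for all other pairs $(I,l)$ with $1\le l\le r_I$.
\end{itemize}

\begin{Lemma}\label{HY}
The scheme $H$ is stably equivalent to $Y$.
\end{Lemma}

\begin{proof}
i) Write $gf-bh=\kappa$, with $h$ monic of degree $2m-1$. The moments $\mu_1,\dots,\mu_{2m-1}$ of $h/f$ are coordinates for $h$, and $\mu_0=1$. Since
\[ gf_I/b-hf_I/f=\kappa f_I/(bf)=O(u^{-2m-1-r_I}), \]
we may replace $gf_I/b$ by $hf_I/f$ in (H2). Let $H'$ be the scheme of tuples $(f_i,\mu_n)$ satisfying this form of (H2). On $H'$ the polynomial $h$ is invertible modulo $f$, because $\Han_{2m}(h/f)$ is their resultant up to sign. So $\kappa$ can be chosen freely, and $b$ is any monic polynomial of degree $2m+1$ congruent to $-\kappa/h$ modulo $f$. Thus $H\cong H'\times\mathbb G_m\times\Aff^1$.

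ii) On polynomials of degree at most two, the pairing $\langle p,p'\rangle=\Han_1(hpp'/f)$ depends only on $\mu_1,\dots,\mu_4$. Its determinant is $\Han_3(h/f)$, so it is perfect on $H'$. Regard $f_i$ as a point of $\PP^2$ if $i$ numbers a point, and regard $\langle f_j,\cdot\rangle$ as a line if $j$ numbers a line. This identifies $H'$ with an open subscheme of $Z\times\Aff^{2m-1}$. It remains to prove that $H'\to U$ is surjective.

iii) Work over an algebraically closed field. Fix $\mu_1,\dots,\mu_4$ with $\Han_2(h/f)$ and $\Han_3(h/f)$ nonzero, and take a general point of a given $\PGL_3$-orbit in $Z$. Each $f_i$ is then a general point of $\PP^2$, and can be taken monic. The first three moments of $hf_i/f$ also form a general point of $\PP^2$. If $i\ne j$ number two points or two lines, then $(f_i,f_j)$ is a general pair, so $\langle f_i,f_j\rangle\ne0$. Hence (H2) holds whenever $l+|I|\le3$.

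Now let $\mu_5,\dots,\mu_{2m-1}$ vary. It suffices to show that none of the other determinants vanishes identically. Put $z=\max(0,5-2|I|)$. Modulo polynomials, $hf_I/f$ runs through the affine space of all fractions with denominator $f/f_I$ whose first $z$ moments have given values. Suppose that $z<l\le r_I$, and let $p$ be a monic divisor of $f/f_I$ of degree $l$. The first $z$ moments of $1/p$ vanish and $\Han_l(1/p)=\pm1$. So the homogeneous polynomial $\Han_l$ is nonconstant along the direction $1/p$ of our affine space. The cases left are $(|I|,l)=(0,4),(0,5),(1,3)$. In these, $\nu_{2l-2}$ is a free coordinate, and its coefficient in $\Han_l$ is $\Han_{l-1}$, which is not identically zero.
\end{proof}

For $p\in k[u]$, let $V_l(p)$ be the span of the remainders of $p,up,\dots,u^{l-1}p$ modulo $b$. It is zero for $l\le0$. Put
\[
\Theta_I(l)=\begin{cases}
\emptyset & l\le0,\\
\{D-l,\dots,D-1\} & 1\le l\le r_I,\\
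\{0,\dots,l-r_I-1\}\cup\{D-r_I,\dots,D-1\} & r_I<l\le D,\\
\{0,\dots,D-1\} & l>D,
\end{cases}
\]
with one exception: $\Theta_I(1)=\{D-2\}$ if $I$ is incident.

\begin{Lemma}\label{degrees}
A tuple $(f_i,g,b)$ lies in $H(k)$ if and only if $V_l(gf_I)$ has degree set $\Theta_I(l)$ for all $I$ and all $l\le D$. In that case the same holds for $l>D$.
\end{Lemma}

\begin{proof}
The first $l$ moments of $p/b$ and the top $l$ coefficients of the remainder of $p$ differ by a unitriangular transformation. Hence $V_l(p)$ has degree set $\{D-l,\dots,D-1\}$ exactly when $\Han_l(p/b)$ is a unit. Likewise $V_1(p)$ has degree set $\{D-2\}$ exactly when $\nu_0=0$ and $\nu_1$ is a unit, and $\nu_0=0$ gives $\Han_2=-\nu_1^2$. So the conditions with $l\le r_I$ amount to (H2). The condition for $I=[m]$, $l=1$ is (H1). Finally, (H1) says that $gf_I\cdot(f/f_I)\equiv\kappa$. For $r_I<l\le D$ this gives
\[ V_l(gf_I)=V_{r_I}(gf_I)+k[u]_{<l-r_I}, \]
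and the other conditions follow.
\end{proof}

\subsection{A family of branches}

Choose distinct odd primes $p_1,\dots,p_m$, with product $P$. Choose integers $d_i$ prime to $p_i$, with $d_1>p_1$ and $d_{i+1}>p_{i+1}d_i$. Take variables $X=(x,y,w_1,\dots,w_m)$ with \emph{degrees}
\[ \deg x=\deg y=1,\qquad \deg w_i=d_i/p_i. \]
Degrees $\delta$ will always lie in $\frac1P\ZZ$. Put
\[ \alpha=2m+\sum_i \frac{d_i}{p_i},\qquad n_I=2m+\sum_{i\in I}d_i,\qquad \delta_1=2m+D+2\sum_i d_i. \]
Note that $\alpha>D$ and $\delta_1>\alpha+D$. Choose $q>2P\delta_1$ with $q\equiv-1\pmod P$, and define \emph{weights}
\[ \wt x=Pq,\qquad \wt y=P(q+1),\qquad \wt w_i=(P/p_i)(qd_i+d_i-2). \]
Every monomial $\xi$ satisfies $Pq\deg\xi\le\wt\xi\le P(q+1)\deg\xi$. Therefore, for $\delta\le2\delta_1$,
\begin{equation}\label{window}
\deg\xi=\delta\iff Pq\delta\le\wt\xi<Pq\delta+q .
\end{equation}

The binomials
\[ \beta_0=y^q-x^{q+1},\qquad \beta_i=w_i^{p_i}-x^2y^{d_i-2}\quad(1\le i\le m) \]
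are homogeneous for the weights. Let $\omega_0,\dots,\omega_m$ be their weights. Call $x^iy^jw^\gamma$ \emph{standard} if $0\le j<q$ and $0\le\gamma_l<p_l$ for all $l$. The $\beta_j$ reduce every monomial to a standard one. Standard monomials have distinct weights, even if $i<0$ is allowed: the weight modulo $P$ determines $\gamma$, and then the weight modulo $Pq$ determines $j$. So the weights of the standard monomials form a numerical semigroup $\Gamma$. Also, if $v_j$ is the quotient of the two terms of $\beta_j$, then $v_0,\dots,v_m$ form a basis of the group of Laurent monomials of weight zero.

Let $I(\gamma)=\{l:\gamma_l=0\}$. Call a standard monomial $x^iy^jw^\gamma$ \emph{marked} if
\[ i\ge D\quad\text{or}\quad i\in\Theta_I(i+j-n_I+1),\qquad\text{where } I=I(\gamma). \]
Every standard monomial of degree at least $\delta_1$ is marked. Let $\Delta\subset\Gamma$ be the set of weights of the marked monomials.

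Fix an integer $C$ larger than the $\omega_j$, the weights of the variables, and $c(\Delta)+\wt x$. Fix an odd integer $M>10C$ and put $L=M+2C$. Let $\cE$ be the affine space of systems $E=(E_0,\dots,E_m)$ in which $E_j-\beta_j$ is a linear combination of standard monomials of weights strictly between $\omega_j$ and $M/2$. By \eqref{window}, for $i\ge1$ we have
\begin{equation}\label{Ei}
E_i=w_i^{p_i}-y^{d_i}f_i(x/y)+(\text{terms of degree}>d_i),
\end{equation}
where $f_i$ is an arbitrary monic quadratic polynomial.

Fix a Laurent monomial $s$ of weight one, and put $\varepsilon_j=s^{-\omega_j}E_j$.

\begin{Lemma}\label{coordinates}
The elements $s,\varepsilon_0,\dots,\varepsilon_m$ are coordinates of the ring $k[[s,v_0-1,\dots,v_m-1]]$. Setting all $\varepsilon_j=0$ defines a homomorphism $k[[X]]\to k[[s]]$, $\xi\mapsto\xi_E$. Its image $R_E$ has value set $\Gamma$, with the standard monomials as a basis.
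\end{Lemma}

\begin{proof}
Modulo $s$, the element $\varepsilon_j$ is $v_j-1$ times a Laurent monomial in the $v_l$. This gives the first claim. A monomial $\xi$ is $s^{\wt\xi}$ times a Laurent monomial in the $v_l$, so $\xi_E$ is monic of order $\wt\xi$. Modulo the $E_j$, each monomial equals the standard monomial of the same weight plus terms of higher weight. So the standard monomials span $R_E$.
\end{proof}

\subsection{A graded ideal}

Filter $k[[s]]$ and its submodules by $F^\delta=s^{Pq\delta}k[[s]]$, and put $\gr^\delta=F^\delta/F^{\delta+1/P}$. Let
\[ G=k[X]/\big(w_i^{p_i}-y^{d_i}f_i(x/y)\big)_{1\le i\le m}, \]
graded by degree. By \eqref{window}, \eqref{Ei} and Lemma \ref{coordinates}, we have $\gr^\delta R_E=G_\delta$ for $\delta\le2\delta_1$, compatibly with products.

Each $\delta$ is uniquely $e+\deg w^\gamma$ with $e\in\ZZ$ and $w^\gamma$ standard. Then $G_\delta=k[x,y]_e\,w^\gamma$, which we identify with $k[u]_{\le e}$ by $u=x/y$. For $\delta\le2\delta_1$, a monic polynomial of degree $i$ corresponds to the class of a monic series of order $\wt(x^iy^{e-i}w^\gamma)$.

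To monic polynomials $g$ and $b$ of degrees $2m$ and $D$ we attach
\[ a=y^{2m}g(x/y)\,w_1\cdots w_m\in G_\alpha,\qquad b=y^Db(x/y)\in G_D . \]
Their orders are $\lambda_a=\wt(x^{2m}w_1\cdots w_m)$ and $\lambda_b=\wt(x^D)=PqD$. A multiple of $a$ in $G_\delta$ picks up the factor $w_i^{p_i}$ exactly for $i\in I=I(\gamma)$. Hence
\begin{equation}\label{piece}
\begin{aligned}
(a,b)_\delta&=b\,k[u]_{\le e-D}+gf_I\,k[u]_{\le e-n_I}\\
&=b\,k[u]_{\le e-D}\oplus V_{e-n_I+1}(gf_I).
\end{aligned}
\end{equation}
Every pair $(I,l)$ with $1\le l\le D$ occurs here for some $\delta\le\delta_1$. So Lemma \ref{degrees} takes the following form.
\begin{itemize}
\item[$(*)$] We have $(f_i,g,b)\in H(k)$ if and only if, for all $\delta\le2\delta_1$, the module $(a,b)_\delta$ has a monic basis whose leading terms are the marked monomials of degree $\delta$.
\end{itemize}
Directly from the definition of $\Theta_I$, the number of marked monomials of degree $\delta\le2\delta_1$ is
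\begin{equation}\label{count}
\rho(\delta)=\rk G_{\delta-\alpha}+\rk G_{\delta-D}-\rk G_{\delta-\alpha-D}.
\end{equation}

Given $A\in F^\alpha$ and $B\in F^D$, define
\[ \pi:R_E^2\to k[[s]],\qquad \pi(z,z')=zA+z'B. \]
This map respects filtrations if we put $F^\delta R_E^2=F^{\delta-\alpha}R_E\oplus F^{\delta-D}R_E$.

\begin{Lemma}\label{lift}
Suppose that $(f_i,g,b)\in H(k)$ and that $A,B$ have classes $a,b$.
\begin{enumerate}
\item For $\delta\le2\delta_1$, the module $\pi(F^\delta R_E^2)$ contains all series of large order, and a monic series of each order $n\in\Delta$ with $n\ge Pq\delta$.
\item If $A,B\in R_E$, then the ideal $(A,B)$ has value set $\Delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Multiples of $B$ give all series of large order. The integer $n$ is the weight of a marked monomial of degree at least $\delta$. If this degree is at most $2\delta_1$, use $(*)$. Otherwise the monomial is $\xi\xi'$ with $\xi$ standard and $\delta_1\le\deg\xi\le2\delta_1$. Then $\xi$ is marked, and we multiply the series found for $\xi$ by $\xi'$.

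(2) Let $N_\delta\subset(A,B)$ consist of the combinations of the monic series just constructed which have order at least $Pq\delta$. We prove $\pi(F^\delta R_E^2)\subset N_\delta$ by descending induction. It holds for $\delta=\delta_1$, since $N_{\delta_1}=F^{\delta_1}R_E$. Let $\delta<\delta_1$. By $(*)$, the classes of our series span the image of $\gr^\delta\pi$. Since $gf_I$ is invertible modulo $b$, the kernel of $\gr^\delta\pi$ consists of the multiples of $(b,-a)$. These lift to multiples of $(B,-A)\in\ker\pi$. So
\[ \pi(F^\delta R_E^2)\subset N_\delta+\pi(F^{\delta+1/P}R_E^2), \]
as required.
\end{proof}

Since $H\neq\emptyset$, it follows that $\Gamma+\Delta\subset\Delta$.

Let $\cM$ be the scheme of pairs $(E,N)$, where $E\in\cE$ and $N\subset k[[s]]$ is an $R_E$-submodule with value set $\Delta$. Choose monic $A,B\in N$ of orders $\lambda_a,\lambda_b$. Among the marked monomials not divisible by $x^D$, the one of least weight is $x^{2m}w_1\cdots w_m$. Thus $\lambda_b=\min\Delta$, and $\lambda_a$ is the least element of $\Delta$ outside $\lambda_b+\Gamma$.

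Over a field, with $\fm$ the maximal ideal of $R_E$, this gives $\fm N\subset R_EB+s^{\lambda_a+1}k[[s]]$. Hence $A$ and $B$ are linearly independent in $N/\fm N$. So $N$ is generated by two elements if and only if it is generated by $A$ and $B$. As $N/R_EB$ is finite over $k$, this condition defines an open subscheme $\cM^\circ\subset\cM$. By Nakayama's lemma, $A$ and $B$ generate $N$ for every $k$-point of $\cM^\circ$.

\begin{Lemma}\label{recover}
Let $(E,N)\in\cM^\circ(k)$, with $A,B$ as above. There are unique monic $g,b$ such that $bA=aB$ in $\gr^{\alpha+D}N$. They satisfy $(f_i,g,b)\in H(k)$.
\end{Lemma}

\begin{proof}
i) The map $\pi$ is onto $N$. Hence $\gr^\delta\pi$ is onto $\gr^\delta N$ as soon as $\gr\pi$ is injective in all smaller degrees. The module $\gr^\delta N$ is free of rank $\rho(\delta)$. By \eqref{count} and induction, $\gr^\delta\pi$ is bijective for $\delta<\alpha+D$. For $\delta=\alpha+D$ it is surjective, and its kernel is a direct summand of rank one. Locally on $\Spec k$, this kernel has a generator $(b,-g\,w_1\cdots w_m)$, where $b$ and $g$ are binary forms of degrees $D$ and $2m$.

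ii) Suppose that $k$ is a field. By \eqref{window}, the product of nonzero homogeneous elements of $G$ and of $\gr N$ is nonzero if its degree is at most $2\delta_1$. So $b$ and $g$ are nonzero. They are coprime, since there is no relation of smaller degree. Comparing the orders of $bA$ and $aB$ shows that the same power of $y$ divides $b$ and $g$ exactly. Therefore $y$ divides neither.

For general $k$, it follows that the coefficient of $x^D$ in $b$ is a unit. We normalize it to $1$, which makes the generator unique and global. Comparing the coefficients of $s^{\lambda_a+\lambda_b}$ shows that $g$ is monic.

iii) Multiplying $N$ by a unit in $1+sk[[s]]$, we may assume that $B$ has class $b$. This class is a nonzerodivisor in $\gr k[[s]]$, because its order is exactly $PqD$. So $A$ has class $a$, and the image of $\gr^\delta\pi$ is $(a,b)_\delta$.

Suppose again that $k$ is a field, and take $\delta=n_{[m]}$, so that $I=[m]$. We have $gf\not\equiv0\pmod b$, since $g$ is prime to $b$ and $\deg f<\deg b$. By \eqref{piece}, $(a,b)_\delta$ has dimension $\rho(\delta)$, so it equals $\gr^\delta N$. Thus $V_1(gf)$ has degree set $\{0\}$, and every $gf_I$ is invertible modulo $b$. Now \eqref{piece} gives $\dim(a,b)_\delta=\rho(\delta)$ for all $\delta\le2\delta_1$.

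For general $k$, we have shown that $\gr^\delta\pi$ is surjective over every residue field. Hence $(a,b)_\delta=\gr^\delta N$ for all $\delta\le2\delta_1$, and $(*)$ completes the proof.
\end{proof}

\subsection{A consequence}

\begin{Theorem}\label{modules}
There is an elementary morphism $Q=H\times\Aff^*\to\cM^\circ$. If $(f_i,g,b)\in H(k)$ and $E\in\cE(k)$ satisfies \eqref{Ei} with these $f_i$, then $(E,\,aR_E+bR_E)$ is the image of a point of $Q$ over $(f_i,g,b)$. In particular, $\cM^\circ$ is stably equivalent to $Y$.
\end{Theorem}

\begin{proof}
Let $Q$ parametrize the following data:
\begin{itemize}
\item a pair $(E,N)\in\cM^\circ$;
\item monic $A\in N$ and $A'\in R_E$ of order $\lambda_a$, modulo $s^{\lambda_a+L}$;
\item monic $B\in N$ and $B'\in R_E$ of order $\lambda_b$, modulo $s^{\lambda_b+L}$;
\end{itemize}
subject to
\[ B'A\equiv A'B\pmod{s^{\lambda_a+\lambda_b+L}}. \]

The tuples $(E,N,A,B)$ form $\cM^\circ\times\Aff^*$. Fix one. The classes of $A',B'$ must be the elements $a,b$ of Lemma \ref{recover}. Put $\delta=\alpha+D+1/P$. For any lifts of $a,b$ we have $B'A-A'B\in F^\delta N$, and we may change $(B',-A')$ by any element of $F^\delta R_E^2$. By Lemma \ref{lift} (1), applied after multiplying $N$ by a unit, $\pi$ maps $F^\delta R_E^2$ onto $F^\delta N$. After truncation this is a surjection of free modules of finite rank. So $Q$ is a torsor under a vector bundle over $\cM^\circ\times\Aff^*$.

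On the other hand, choose freely a point of $H$, the remaining coefficients of $E$, lifts $A',B'\in R_E$ of $a,b$, and a monic series $B$ of order $\lambda_b$. The only possible values of the other data are
\[ A=(B/B')A',\qquad N=(B/B')(A',B'). \]
This $N$ has value set $\Delta$ by Lemma \ref{lift} (2). It contains $s^Lk[[s]]$, so it depends only on the truncations. Hence $Q\cong H\times\Aff^*$. The second claim follows by taking $B=B'$, and the last from Lemma \ref{HY}.
\end{proof}

\section{The case of space branches}

\subsection{Set-up}\label{setup3}

For a numerical semigroup $S$ with conductor $c$, let $T_S$ be the scheme of subalgebras $R\subset k[[t]]$ with value set $S$ (compare \cite{Ish,Ham}). Let $\Br_S$ be the scheme of triples in $tk[t]/(t^{2c})$ which generate $R/t^{2c}k[[t]]$ for some $R\in T_S(k)$. This says that the monomials in the triple span a point of a given Schubert cell, which is a locally closed condition.

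Over a field we have $t^{2c}k[[t]]\subset\fm_R^2$, so we recover the definition in the introduction. The triple determines $R$, so $\Br_S$ is an open subscheme of $T_S\times\Aff^*$. It is therefore elementary over its image $T_S^\circ\subset T_S$, the open locus where $R$ has embedding dimension at most three.

From now on we take
\[ S=2\Gamma\ \cup\ (M+2\Delta). \]
This is a semigroup, since $\Gamma+\Delta\subset\Delta$ and $M>c(\Gamma)$. It contains every integer $\ge L$, and its odd elements exceed $M$.

\subsection{Doubling}

\begin{Proposition}\label{double}
There is an isomorphism $T_S\times\Aff^*\cong\cM\times\Aff^*$.
\end{Proposition}

\begin{proof}
If $s\in k[[t]]$ is monic of order two, then $k[[t]]=k[[s]]\oplus tk[[s]]$. Put $\tau=ts^{(M-1)/2}$. For $N\subset k[[s]]$ with value set $\Delta$, the module
\[ J=s^{2C}k[[s]]\oplus\tau N \]
has value set $S\cap[4C,\infty)$. In particular, it contains $t^Lk[[t]]$. We give a bijection, natural in $k$, between the following two kinds of data.
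\begin{itemize}
\item[(a)] An algebra $R\in T_S(k)$ and, for each variable $\xi$ of $X$, a monic element of $R$ of order $2\wt\xi$, modulo $t^{2\wt\xi+L}$. We denote these elements by $X(t)$.
\item[(b)] A pair $(E,N)\in\cM(k)$, a monic series $s$ of order two modulo $t^{2+L}$, and elements $\eta_j\in J\cap t^Mk[[t]]$ modulo $t^{2\omega_j+L}$ for $0\le j\le m$.
\end{itemize}
They will be related by
\begin{equation}\label{relation}
s=s(X(t)),\qquad \eta_j=E_j(X(t)),\qquad J=R\cap t^{4C}k[[t]].
\end{equation}
By Lemma \ref{coordinates}, for a given $E$ the series $X(t)$ and the series $s$, $\varepsilon_j=\eta_j/s^{\omega_j}$ determine each other, to exactly the stated precisions. The truncations are harmless because $R$ and $J$ contain $t^Lk[[t]]$. Moreover $\varepsilon_j\in t^{M-2C}k[[t]]$, so every monomial $\xi$ satisfies
\begin{equation}\label{close}
\xi(X(t))\equiv\xi_E(s)\pmod{t^{2\wt\xi+M-2C}}.
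\end{equation}

i) Start from (a). The standard monomials in $X(t)$, together with monic elements of odd order, form a basis of $R$. The element $\beta_j(X(t))$ has order greater than $2\omega_j$. Expanding it in this basis, we find a unique $E\in\cE(k)$ with $E_j(X(t))\in t^Mk[[t]]$ for all $j$. Define $s$ and $\eta_j$ by \eqref{relation}.

If $\wt\xi\ge2C$, then \eqref{close} holds modulo $t^L$, so $\xi_E(s)\in R$. Hence $s^{2C}k[[s]]\subset R$, and
\[ R\cap t^{4C}k[[t]]=s^{2C}k[[s]]\oplus(R\cap tk[[s]]). \]
The last summand is $\tau N$ for a unique $N$ with value set $\Delta$. By \eqref{close}, multiplication by $\xi(X(t))$ and by $\xi_E(s)$ agree on $J$ modulo $t^L$. So $N$ is an $R_E$-module, and we have obtained (b).

ii) Start from (b), and define $X(t)$ by the first two equations of \eqref{relation}. Let $R$ be the sum of $J$ and the span of the standard monomials in $X(t)$ of weight less than $2C$. It has value set $S$. Clearly $J^2\subset J$. By \eqref{close}, $J$ is stable under multiplication by the elements $X(t)$, and it contains all their monomials of weight at least $2C$. Since $E_j(X(t))\in J$, every monomial in $X(t)$ lies in $R$. So $R$ is an algebra, and we have obtained (a).

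By the uniqueness of $E$ in i), the two constructions are inverse to each other.
\end{proof}

\subsection{The embedding dimension}

\begin{Lemma}\label{embedding}
Let $k$ be a field.
\begin{enumerate}
\item Let $R$ correspond to data $(E,N,s,\eta)$. If $N$ needs $r$ generators, then $R$ has embedding dimension at least $r+1$.
\item For $(f_i,g,b)\in H(k)$ there are data $(E,N,s,\eta)$, with $E$ as in \eqref{Ei} and $N=aR_E+bR_E$, such that $R$ is generated by three elements.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $J_1=s^{2C}k[[s]]\oplus\tau\fm N$. It contains $t^Lk[[t]]$, because $C>c(\Delta)+\wt x$. By \eqref{close} we have $\fm_RJ\subset J_1$, so $J_1$ is an ideal of $R$. A basis of $R/J_1$ is given by the standard monomials of weight less than $2C$, together with a basis $z_1,\dots,z_r$ of $J/J_1\cong N/\fm N$.

The following relations hold in $R/J_1$:
\begin{itemize}
\item the product of any $z_l$ with any variable, or with any $z_{l'}$, is zero;
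\item the monomials of weight at least $2C$ are zero;
\item each $E_j$ equals a linear form in the $z_l$.
\end{itemize}
They reduce every monomial to a combination of the basis, so they present $R/J_1$. There are $m+2+r$ generators, and only the last $m+1$ relations can have linear terms. So $R/J_1$ has embedding dimension at least $r+1$.

(2) With the convention $w_{m+1}=0$, take
\[ E_0=y^q-x^{q+1},\qquad E_i=w_i^{p_i}-y^{d_i}f_i(x/y)-w_{i+1}. \]
This is a point of $\cE$, since $\deg w_{i+1}>d_i$ for $i<m$. Take
\[ s=t^2,\qquad \eta_0=\tau a,\qquad \eta_m=\tau b,\qquad \eta_1=\dots=\eta_{m-1}=0. \]
Let $R'=k[[x(t),y(t),w_1(t)]]\subset R$. The equations $E_j(X(t))=\eta_j$ show that $R'$ contains all $w_i(t)$, and then $\tau a$ and $\tau b$. So the semigroup of $R'$ contains $2\Gamma$.

By \eqref{close}, every element of $\tau N$ is congruent to an element of $R'$ modulo $t^{2M-2C}$. So this semigroup also contains $M+2n$ for all $n\in\Delta$ with $n<C$. These elements and $2\Gamma$ generate $S$, because $n-\wt x\in\Delta$ for $n\ge C$. Thus $R'$ has the same semigroup as $R$. It is closed in $k[[t]]$, being a submodule of a finite $k[[x(t)]]$-module. Hence $R'=R$.
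\end{proof}

\subsection{Jets of rational curves}

We pass to rational curves by fibering the space of morphisms over a jet space, with linear fibers, as in \cite[\S3]{KLO}.

\begin{Lemma}\label{severi}
For $d>2c$, the variety $\Sev_{d,S}$ is stably equivalent to $(\Br_S\otimes\CC)_{\mathrm{red}}$.
\end{Lemma}

\begin{proof}
Let $V\subset\Sev_{d,S}$ be the subvariety where $p=0$ and $\psi(p)=(1:0:0:0)$. The group $K=\PGL_2\times\PGL_4$ is transitive on $\PP^1\times\PP^3$. The action map $K\times V\to\Sev_{d,S}$ is a Zariski locally trivial bundle whose fiber is a parabolic subgroup. So $V$ is stably equivalent to $\Sev_{d,S}$.

Write $\psi=(\psi_0:\dots:\psi_3)$, with polynomials of degree at most $d$ and $\psi_0(0)=1$. The jet of $\psi$ is $\varphi$ if and only if $\psi_i\equiv\psi_0\varphi_i\pmod{t^{2c}}$ for $i=1,2,3$. So the quadruples whose jet lies in $(\Br_S\otimes\CC)_{\mathrm{red}}$ form the product of this variety with $\Aff^*$. In the product, $V$ is the locus where there is no base point and the cokernel of $\mathcal O_{\PP^3}\to\psi_*\mathcal O_{\PP^1}$ has its least possible length $|\NN\setminus S|$. Hence $V$ is open.

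It remains to see that $V$ meets every fiber. We may add to each $\psi_i$ any element of $t^{2c}\CC[t]_{\le d-2c}$, a linear system which is very ample on $\PP^1\setminus\{0\}$. So the values of the quadruple at two distinct points of $\PP^1\setminus\{0\}$ form an arbitrary $4\times2$ matrix, and so does its first jet at one such point. Having rank at most one is a condition of codimension three. So is the condition that the value at a point be a multiple of $(1,0,0,0)$. The points depend on at most two parameters, so a general quadruple in the fiber lies in $V$.
\end{proof}

\subsection{A proof of the Main Theorem and examples}

\noindent{\em Proof of the Main Theorem.}
Let $W=T_S^\circ\times\Aff^*$, an open subscheme of the left side of Proposition \ref{double}. Both $W$ and $\Br_S$ are elementary over $T_S^\circ$. By Proposition \ref{double} and Lemma \ref{embedding} (1), $W$ is an open subscheme of $\cM^\circ\times\Aff^*$. Put
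\[ \Omega=Q\times_{\cM^\circ}W . \]
By Theorem \ref{modules}, $\Omega\to W$ is elementary, and $\Omega$ is an open subscheme of $Q\times\Aff^*=H\times\Aff^*$. By the second claim of Theorem \ref{modules} and Lemma \ref{embedding} (2), $\Omega\to H$ is surjective, and hence elementary. So $\Br_S$ is stably equivalent to $H$, and Lemma \ref{HY} gives (1). Statement (2) follows from (1) and Lemma \ref{severi}.
\hfill$\Box$

\begin{Remark}
For branches in $n$-space with $n>3$, the locus of embedding dimension at most three is open, and it is elementary over $T_S^\circ$. So every singularity type, and every stable birational type of a component of some $Y_\CC$, also occurs in each fixed dimension $n\ge3$.
\end{Remark}

\begin{Example}
Let $Y_\CC$ be a smooth connected affine curve of genus two. Then $\Sev_{d,S}$ is smooth and irreducible for all $d>2c$. It is not unirational, because it dominates that curve.

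For $Y=\Spec\ZZ[\epsilon]/(\epsilon^2)$, the scheme $\Br_S\otimes\CC$ is irreducible and is not reduced at any point. Thus every complex space branch with this semigroup has a first order deformation with constant semigroup which is obstructed.
\end{Example}

\end{document}
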